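\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Multinets and scrolls]{Multinets and the scrolls\\ containing a reciprocal plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(\A)$ be the Orlik-Terao algebra of a complex line arrangement.
Schenck proved that a $(k,m)$-net with $m\le k$ places $Y=\Proj C(\A)$ on a
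scroll of codimension at least two. We prove that every non-local component
$\PP^{k-2}$ of the resonance variety $R^1(\A)$ places $Y$ on the scroll of a
$2\times 3(k-2)$ matrix, and that this size is optimal. We then treat the
converse. It fails for $2\times 3$ matrices, but every $2\times n$ scroll
containing $Y$ with $n\ge 20$ comes from a local component of $R^1(\A)$. If
$\A$ has only double and triple points the answer is sharp: $n\le 4$, and a
scroll with $n=4$ comes from a net.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:one}
The first resonance variety $R^1(\A)$ of an arrangement $\A\subseteq\PP^2$
is defined by the cohomology ring of the complement, but its components are
geometric objects. By work of Libgober-Yuzvinsky \cite{LY} and
Falk-Yuzvinsky \cite{FY}, they correspond to pencils of curves having
$k\ge 3$ members made of lines of $\A$. The combinatorial form of such a
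pencil is a multinet.

In \cite{Sch}, Schenck showed that these pencils can also be seen in the
equations of the reciprocal plane $Y=\Proj C(\A)$. He realized $Y$ as the
image of a blowup of $\PP^2$ under a divisor $D_\A$, and proved that a
$(k,m)$-net splits this divisor as $A+B$, where $h^0(A)=2$ and
\begin{equation}\label{oldBound}
h^0(B)\ge km-\binom{m+1}{2}.
\end{equation}
The splitting produces linear syzygies once $h^0(B)\ge3$. For a $3$-net,
\eqref{oldBound} guarantees this only when $m\le 3$, and it is vacuous for
$m\ge 5$. Later work on $C(\A)$ includes \cite{DGT} and \cite{GST}. The
problem of relating resonance to its betti numbers is posed in
\cite{SchSurvey}, and an example in \cite[\S3.11]{Bauer} has a linear syzygy
which comes from no splitting of $D_\A$.

This leaves two questions. Does every non-local component of $R^1(\A)$ give
a scroll, and of what size? Conversely, which scrolls can contain $Y$? We
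answer the first with an optimal bound. For the second, we show that apart
from the scrolls attached to a multiple point, the size is bounded by an
absolute constant. The next section fixes notation and states the results.

\section{Background}\label{sec:two}
Throughout, $\A$ is a set of $d$ distinct lines $H=V(\alpha_H)$ in the complex
projective plane, and $\alpha=\prod\alpha_H\in\C[x,y,z]$. We write $L_2(\A)$
for the set of intersection points, and $\mu(p)+1$ for the number of lines
through $p\in L_2(\A)$.

\subsection{The Orlik-Terao algebra and scrolls}
The algebra $C(\A)=R/I$ is the image of $R=\C[y_H: H\in\A]$ under
$y_H\mapsto 1/\alpha_H$. We identify $R_1$ with $V=\Span\{1/\alpha_H\}$. On
the blowup $X$ of $\PP^2$ at $L_2(\A)$, with line class $E_0$ and exceptional
curves $E_p$, put
\[
D_\A=(d-1)E_0-\sum_{p\in L_2(\A)}\mu(p)E_p.
\]
Then $H^0(D_\A)=\alpha V$ by \cite[Theorem 3.3]{Sch}.

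A matrix of linear forms is \emph{$1$-generic} if no invertible row and
column operations produce a zero entry. A \emph{$2\times n$ scroll}, $n\ge2$,
is the zero locus of the $2\times2$ minors of a $1$-generic $2\times n$
matrix. It has codimension $n-1$. If it contains $Y$, then its
Eagon-Northcott complex is a subcomplex of the minimal resolution of $C(\A)$
(see \cite{eis}), so
\begin{equation}\label{EN}
\dim_\C\Tor_i^R(C(\A),\C)_{i+1}\ge i\binom{n}{i+1}.
\end{equation}

\subsection{Pencils and multinets}
A \emph{pencil} of degree $m\ge1$ is the span $P$ of two coprime forms $F,G$
of degree $m$. It is \emph{conical} if $F$ and $G$ are polynomials in the same
two linear forms, so that all members are unions of lines through one point.
For $p\in\PP^2$, let $a_p$ be the least order of vanishing at $p$ of a member
of $P$. The base points are those with $a_p>0$, and B\'ezout's theorem gives
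$\sum a_p^2\le m^2$.

We use the following results of \cite{FY}. Each non-local component of
$R^1(\A)$ is a $\PP^{k-2}$ coming from a $(k,m)$-multinet on a subarrangement
whose lines are not all concurrent. Such a multinet consists of $k\ge 3$
disjoint blocks $\A_1,\ldots,\A_k$ with positive integer weights $w(H)$, and
the forms
\[
Q_i=\prod_{H\in\A_i}\alpha_H^{w(H)},\qquad i=1,\ldots,k,
\]
lie in one non-conical pencil of degree $m$. Yuzvinsky \cite{yu} proved that
$k\le4$. From now on, nets and multinets are assumed to be non-local. The
local components are the spaces $\PP^{\mu(p)-1}$ attached to points with
$\mu(p)\ge2$.

A partition into $k\ge3$ blocks is a \emph{net} if every point where two blocks
meet lies on exactly one line of each block. A net is a multinet with all
weights one. Its pencil has $m^2$ base points, $m$ on each line of the net,
all with $a_p=1$.

\subsection{Main results}
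A pencil $P$ determines a splitting $D_\A=A+B$, with
\[
A=mE_0-\sum_{p\in L_2(\A)}a_pE_p.
\]
We call $n(P)=h^0(B)$ the \emph{width} of $P$. For a net, $B$ is the divisor
in \eqref{oldBound}. Every $2\times n$ scroll containing $Y$ comes from a
pencil of width at least $n$ (Lemma~\ref{scrollPencil}). We prove:
\begin{enumerate}
\item The pencil of any $(k,m)$-multinet has $h^0(B)\ge 3(k-2)$
(Theorem~\ref{lower}). If $\A$ is a net, then $h^0(B)\in\{3,4\}$ for $k=3$,
and $h^0(B)=6$ for $k=4$ (Theorem~\ref{nets}).
\item Every non-conical pencil, for every arrangement, has $h^0(B)\le19$
(Theorem~\ref{upper}). Hence for $n\ge20$, $Y$ lies on a $2\times n$ scroll if
and only if $\dim R^1(\A)\ge n-1$.
\item If $\A$ has only double and triple points, then $h^0(B)\le4$, and
equality forces $P$ to be the pencil of a $3$-net in $\A$
(Theorem~\ref{triple}). The value $4$ occurs, and the value $3$ occurs for an
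arrangement with no non-local resonance.
\end{enumerate}
We do not know the optimal constant in (2). The largest width of a
non-conical pencil that we have found is $6$.

\section{Connecting multinets to scrolls}\label{sec:three}
For a pencil $P=\Span\{F,G\}$, let
$W(P)=\{g\in\C(x,y,z)\mid gP\subseteq V\}$.

\begin{lem}\label{scrollPencil}
$H^0(B)=\alpha W(P)$. For $n\ge2$, the $1$-generic $2\times n$ matrices with
minors in $I$ are exactly the matrices
\[
\left[\begin{array}{ccc} g_1F&\cdots&g_nF\\ g_1G&\cdots&g_nG\end{array}\right],
\]
where $F,G$ span a pencil $P$ and $g_1,\ldots,g_n\in W(P)$ are independent.
\end{lem}
\begin{proof}
A form $b$ of degree $d-1-m$ lies in $H^0(B)$ when $\ord_pb\ge\mu(p)-a_p$ for
all $p\in L_2(\A)$. This says that $bP\subseteq H^0(D_\A)=\alpha V$. If
$g\in W(P)$, then $\alpha g$ is a polynomial, because $F$ and $G$ are coprime.
This proves the first claim.

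The displayed matrix has rank one over $\C(x,y,z)$, and it is $1$-generic
because a field has no zero divisors. Conversely, suppose a $1$-generic matrix
with rows $(u_j)$ and $(v_j)$ has minors in $I$. Then $u_j/v_j$ is a nonconstant
rational function independent of $j$. Write it as $F/G$ in lowest terms, and
put $g_j=u_j/F$.
\end{proof}

Let $\A_P$ be the set of lines of $\A$ contained in a member of $P$. For
$H\in\A_P$ this member is unique, and we call it the \emph{color} of $H$. Lines
of different colors meet at base points. Fix an equation for each color, let
$Q_H$ be the equation of the color of $H$, and put $R_H=Q_H/\alpha_H$. Define a
linear functional $\tau_H$ on $P$ by $Q_H=\tau_H(F)G-\tau_H(G)F$. Its kernel
is $\C Q_H$.

\begin{prop}\label{relations}
Let $K(P)=\{c\in\C^{\A_P}\mid \sum c_HR_H=0\}$. There is an isomorphism
$K(P)\to W(P)$, $c\mapsto g_c$, such that
\begin{equation}\label{gc}
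g_cQ=\sum_{H\in\A_P}\frac{\tau_H(Q)c_H}{\alpha_H}\quad\text{for all }Q\in P.
\end{equation}
In particular, $n(P)=|\A_P|-\dim\Span\{R_H\}$.
\end{prop}
\begin{proof}
An element of $W(P)$ is the same as a pair $u=\sum u_H/\alpha_H$,
$v=\sum v_H/\alpha_H$ with $uG=vF$, that is, with
\[
\sum_{H\in\A}\frac{u_HG-v_HF}{\alpha_H}=0.
\]
Only one term can have a pole along $H$, so $\alpha_H$ divides $u_HG-v_HF$.
This form is therefore zero if $H\notin\A_P$, and equals $c_HQ_H$ for a unique
$c_H$ otherwise. The equation becomes $\sum c_HR_H=0$.
\end{proof}

The $R_H$ have degree $m-1$, which recovers \eqref{oldBound}. To do better,
we differentiate the linear relations among the $Q_i$. The resulting matrix
entries are coefficients of the forms $d\log(Q_i/Q_j)$. These forms are used in
\cite{PY} to study multinets, and matrices of logarithmic derivatives are used
in \cite{DGT} to write equations for $Y$.

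\begin{thm}\label{lower}
If $P$ is the pencil of a $(k,m)$-multinet on a subarrangement of $\A$, then
$n(P)\ge3(k-2)$.
\end{thm}
\begin{proof}
The $Q_i$ span a two dimensional space. So the tuples $(v_1,\ldots,v_k)$ of
vectors in $\C^3$ with $\sum Q_i\otimes v_i=0$ form a space of dimension
$3(k-2)$, and the vectors in any one tuple span a space of dimension at most
$k-2\le2$. Given a tuple, put
\begin{equation}\label{derivs}
c_H=w(H)\,\alpha_H(v_i)\quad\text{for }H\in\A_i,
\end{equation}
and $c_H=0$ for all other lines. Then
$\sum c_HR_H=\sum_i\partial_{v_i}Q_i=0$, so $c\in K(P)$.

It remains to see that a nonzero tuple cannot give $c=0$. Suppose it does.
The $Q_i$ are pairwise independent, so at least three $v_i$ are nonzero, say
$v_1,v_2,v_3$, and $\partial_{v_i}Q_i=0$. No two of these are proportional,
since otherwise $P$ would be conical. Hence they span a plane, which we take
to be $z=0$. The operator $\partial_{v_1}\partial_{v_2}$ kills $Q_1$ and $Q_2$,
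so it kills $Q_3$. Together with $\partial_{v_3}Q_3=0$, this shows that all
second derivatives of $Q_3$ in $x,y$ vanish. Thus $z^{m-1}$ divides $Q_3$, and
by symmetry it divides $Q_1$. So $m=1$ and $P$ is conical, a contradiction.
\end{proof}

\begin{cor}
If $R^1(\A)$ has a non-local component $\PP^{k-2}$, then $Y$ lies on a
$2\times3(k-2)$ scroll, and \eqref{EN} holds with $n=3(k-2)$. In particular,
$I$ has at least two linear first syzygies.
\end{cor}

\begin{exm}\label{fermat}
Consider the $(3,m)$-net $(x^m-y^m)(y^m-z^m)(z^m-x^m)$, $m\ge2$. The $R_H$ of
the first block are a basis of $\C[x,y]_{m-1}$, and similarly for the other
blocks. So $\Span\{R_H\}$ has a basis of $3m-3$ monomials, and $n(P)=3$. Thus
for $k=3$, Theorem~\ref{lower} is optimal for every $m$. For $k=4$, equality
holds for the Hesse net, whose blocks are the four triangles in the pencil
spanned by $xyz$ and $x^3+y^3+z^3$; see Theorem~\ref{nets}.
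\end{exm}

The next example shows that a scroll need not come from resonance.

\begin{exm}\label{maclane}
Identify the nine base points and twelve lines of the Hesse pencil $P$ with
the points and lines of the affine plane $\mathbb F_3^2$. Deleting the four
lines through $0$ leaves the MacLane arrangement $\A$, with eight lines, eight
triple points and four double points. Each $R_H$ is a conic through the point
$0$, so $n(P)\ge8-5=3$, and $Y$ lies on a $2\times3$ scroll.

However, $R^1(\A)$ has only local components, all of dimension one. Indeed, no
point lies on four lines, so a multinet in $\A$ would be a $3$-net, of order
two since $d=8$. Its base points would be four nonzero vectors of
$\mathbb F_3^2$, no two opposite and no three collinear. Three distinct points
are collinear exactly when their sum is zero. Call two of the vectors
$e_1,e_2$. A third is $\pm(e_1+e_2)$, hence $e_1+e_2$. The fourth is
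$e_1-e_2$ or $e_2-e_1$, and is then collinear with $e_1+e_2$ and with $e_1$ or
$e_2$, respectively.
\end{exm}

\section{Balanced metrics and the size of a scroll}\label{sec:four}
We will see that the coordinates $c_H$ satisfy linear relations at each base
point of $P$. Bounding $n(P)$ is thus a problem of Sylvester-Gallai type. Our
method follows the scaling arguments for rank bounds of Forster \cite{For} and
Dvir-Saraf-Wigderson \cite{DSW}; see also Barthe \cite{Bar}. We apply it twice,
to the $c_H$ and to the $\alpha_H$. For the $\alpha_H$, it is the argument by
which de Borbon and Panov \cite{dBP} derive an inequality of Hirzebruch type
from the Welch bound.

\subsection{Balanced configurations}
Call nonzero vectors $v_1,\ldots,v_s\in\C^r$ \emph{semistable} if every
subspace of dimension $j$ contains at most $js/r$ of them. The following lemma
is standard.

\begin{lem}\label{balanced}
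If $v_1,\ldots,v_s\in\C^r$ are semistable, there are unit vectors
$u_1,\ldots,u_s\in\C^r$ whose \emph{overlaps}
$e_{ij}=|\langle u_i,u_j\rangle|^2$ have the following properties.
\begin{enumerate}
\item $\sum_{i,j}e_{ij}=s^2/r$.
\item If the $v_i$, $i\in J$, span a space of dimension at most $\rho$, then
$\sum_{i,j\in J}e_{ij}\ge|J|^2/\rho$. If equality holds, then
$\sum_{i\in J}u_iu_i^*$ is a multiple of an orthogonal projection of rank $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Hilbert-Mumford criterion for points in projective space
\cite[Chapter 11]{Dol}, the closure of the $SL_r$-orbit of
$v_1\otimes\cdots\otimes v_s$ does not contain zero. An element of least norm in
this closure is a multiple of $u_1\otimes\cdots\otimes u_s$, with $|u_i|=1$.
Differentiating the norm along traceless Hermitian matrices shows that
$\sum u_iu_i^*$ is scalar, which gives (1). Rank cannot increase in a limit, so
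in (2) the positive semidefinite matrix $\sum_{i\in J}u_iu_i^*$ has rank at most
$\rho$. Its trace is $|J|$, and the trace of its square is
$\sum_{i,j\in J}e_{ij}$. Now apply Cauchy-Schwarz to its eigenvalues.
\end{proof}

Suppose the indices are divided into colors of sizes $s_1,s_2,\ldots$. Call an
ordered pair of indices \emph{mixed} if its colors differ, and let
$N=s^2-\sum s_i^2$ be the number of mixed pairs. Applying (2) with $\rho=r$ to
each color and subtracting from (1) gives
\begin{equation}\label{mixed}
\sum_{(i,j)\text{ mixed}}e_{ij}\le N/r.
\end{equation}

\subsection{Relations at a base point}
Fix a pencil $P$ and a nonzero subspace $K'\subseteq K(P)$ of dimension $r$. We
regard $c_H$ as a linear functional on $K'$. The \emph{support} of $K'$ is the
set $\cS$ of lines for which this functional is nonzero. Put $s=|\cS|$, let
$\nu_p$ be the number of lines of $\cS$ through $p$, and let $Z$ be the set of
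base points with $\nu_p>0$. A point is \emph{mixed} if lines of $\cS$ of two
different colors pass through it. Mixed points lie in $Z$.

\begin{lem}\label{local}
With this notation:
\begin{enumerate}
\item $s>m$, and each color has at most $m$ lines.
\item $a_p<\nu_p$ for $p\in Z$, and $\sum_{p\in Z}a_p\nu_p=sm$.
\item At most $a_p$ lines of $\cS$ of any one color pass through a mixed point $p$.
\item For $p\in Z$, the functionals $c_H$ with $p\in H\in\cS$ span a space of
dimension at most $\nu_p-a_p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha_\cS=\prod_{H\in\cS}\alpha_H$, and $b_c=\alpha_\cS g_c$ for $c\in K'$.
By \eqref{gc},
\begin{equation}\label{bc}
b_cQ=\sum_{H\in\cS}\tau_H(Q)c_H\,\alpha_\cS/\alpha_H\quad\text{for all }Q\in P.
\end{equation}
Hence $b_c$ is a polynomial of degree $s-1-m$, nonzero if $c\neq0$. So $s>m$,
and the rest of (1) holds because members have degree $m$. Equation~\eqref{bc}
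also gives $\ord_p(b_cQ)\ge\nu_p-1$, so $\ord_pb_c\ge\nu_p-1-a_p$.

Let $p\in H\in\cS$. Choose $c$ with $c_H\ne0$, and a general $Q\in P$. The
restriction of $b_cQ$ to $H$ is a nonzero multiple of that of
$\alpha_\cS/\alpha_H$, so it has order exactly $\nu_p-1$ at $p$. Restriction
cannot lower the order of either factor, so it preserves both orders. Thus
\[
\ord_p(Q|_H)=a_p\le\nu_p-1.
\]
It follows that $\sum_{p\in H}a_p=m$, and summing over $H$ gives (2). All
members not containing $H$ have proportional restrictions to $H$, so each has
multiplicity at most $a_p$ at $p$. This gives (3).

For (4), send $c$ to the term of degree $\nu_p-1-a_p$ in the Taylor expansion
of $b_c$ at $p$. This is a linear map to a space of binary forms of dimension
$\nu_p-a_p$. If $c$ is in its kernel, then $\ord_p(b_cQ)\ge\nu_p$, and
restricting \eqref{bc} to a line $H\in\cS$ through $p$ shows that $c_H=0$.
\end{proof}

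The $c_H$ need not be semistable on all of $K(P)$, so we pass to a subspace.

\begin{defn}
A nonzero subspace $K'\subseteq K(P)$ is \emph{extremal} if it minimizes the
ratio $\delta=s/r$ among all nonzero subspaces.
\end{defn}

If $K'$ is extremal and $\cT$ is the support of $K(P)$, then by definition
\begin{equation}\label{extremal}
n(P)\le|\cT|/\delta.
\end{equation}
Moreover, the functionals $c_H$, $H\in\cS$, are semistable. Indeed, suppose $t$
of them lie in a subspace of dimension $j<r$. Its annihilator in $K'$ has
dimension $r-j$ and support of size at most $s-t$. So $s-t\ge(r-j)\delta$,
which means $t\le j\delta$.

\subsection{Non-conical pencils}
We first bound the numerator in \eqref{extremal}. The foliation argument of
\cite{PY} bounds the number of lines in a non-conical pencil by $6(m-1)$. For
supports we need the following estimate.

\begin{lem}\label{fourm}
If $P$ is not conical, the support of any nonzero $K'\subseteq K(P)$ has $s\le4m$.
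\end{lem}
\begin{proof}
At most $2m-1$ lines of $\A_P$ pass through any point. To see this, take the
point to be $(0:0:1)$. The equations of these lines divide
$F\partial_zG-G\partial_zF$, which is nonzero because $P$ is not conical.

Suppose $s>4m$. Then the $\alpha_H$, $H\in\cS$, are semistable in $\C^3$, and
we apply Lemma~\ref{balanced} to them. At a mixed point $p$, let $T_p$ be the
number of ordered pairs of lines through $p$ of equal color, the diagonal
included. Then $N=\sum(\nu_p^2-T_p)$, summed over mixed points. The forms
vanishing at $p$ span a two dimensional space and overlaps are at most one, so
the mixed overlaps at $p$ add up to at least $\nu_p^2/2-T_p$. By \eqref{mixed},
\[
\frac N2-\frac12\sum T_p\le\frac N3.
\]
Lemma~\ref{local} gives $T_p\le a_p\nu_p$, hence $N\le3sm$. It also gives
$\sum s_i^2\le sm$. So $s^2\le4sm$, a contradiction.
\end{proof}

\begin{lem}\label{alphaSS}
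If $P$ is not conical and $K'$ is extremal with $r\ge6$, then the $\alpha_H$,
$H\in\cS$, are semistable.
\end{lem}
\begin{proof}
The lines are distinct and $s\ge6$, so we must show that at most $2s/3$ of them
pass through any point, say $(0:0:1)$. Let $\cS_0$ be the set of lines of $\cS$
through this point, and $\cS_1=\cS\setminus\cS_0$.

We claim that $\cS_1$ has at least two colors. If $\cS_1$ is empty, then by
\eqref{gc} $F/G\in\C(x,y)$, and $P$ is conical. Suppose all lines of $\cS_1$ lie
in one member $Q$. Then $g_cQ\in\C(x,y)$ for all $c\in K'$. Take $H\in\cS_1$ and
nonzero $c,c'\in K'$ with $c_H=0\ne c'_H$. By \eqref{gc}, $g_c/g_{c'}$ vanishes
along $H$. But it is a nonzero element of $\C(x,y)$, and $H$ misses $(0:0:1)$.
This proves the claim.

Let $H\in\cS_1$ have color $i$, and let $\cS_{0,i},\cS_{1,i}$ be the lines of that
color in $\cS_0,\cS_1$. The lines $L\in\cS_0\setminus\cS_{0,i}$ meet $H$ in
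distinct mixed points $p$. If $\nu_p=a_p+1$, then $c_L$ is proportional to $c_H$
by Lemma~\ref{local}(4). By semistability this happens for at most $\delta$
lines $L$. Otherwise $\nu_p\ge a_p+2$, and by Lemma~\ref{local}(3) at least two
lines through $p$ have color other than $i$. Only one line through $p$ is in
$\cS_0$, so $p$ lies on a line of $\cS_1\setminus\cS_{1,i}$. Each such line meets
$H$ once. Therefore
\[
|\cS_0|-|\cS_{0,i}|\le\delta+|\cS_1|-|\cS_{1,i}|.
\]
Summing over the $j\ge2$ colors of $\cS_1$ gives
$(j-1)|\cS_0|\le j\delta+(j-1)|\cS_1|$. Hence $|\cS_0|\le|\cS_1|+2\delta$, and
$|\cS_0|\le s/2+\delta\le2s/3$.
\end{proof}

\begin{thm}\label{upper}
Let $P$ be a non-conical pencil of degree $m$ with $K(P)\ne0$, and let $\cT$ be
the support of $K(P)$. Then
\[
n(P)<\frac{5|\cT|}{m}\le20.
\]
\end{thm}
\begin{proof}
Let $K'$ be extremal. By \eqref{extremal} and Lemma~\ref{fourm}, it suffices to
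show that $m/\delta<5$. If $r\le5$ this follows from $s>m$, so assume $r\ge6$.
Put $\kappa=s/m$, so that $1<\kappa\le4$. For $p\in Z$ put $t_p=\nu_p/a_p>1$. All
sums below are over $Z$. Let
\[
M=\sum\nu_p,\qquad t=\frac1M\sum\nu_pt_p.
\]

First apply Lemma~\ref{balanced} to the $c_H$. Two lines meet in only one
point, so Lemma~\ref{local}(4) and Jensen's inequality give
\begin{equation}\label{cIneq}
s\delta=\frac{s^2}{r}\ge\sum\Big(\frac{\nu_p^2}{\nu_p-a_p}-\nu_p\Big)
=\sum\frac{\nu_p}{t_p-1}\ge\frac{M}{t-1}.
\end{equation}

By Lemma~\ref{alphaSS} we may also apply Lemma~\ref{balanced} to the $\alpha_H$.
This gives $s^2/3\ge\sum(\nu_p^2/2-\nu_p)$, that is, $3\sum\nu_p^2-2s^2\le6M$.
For $\xi>0$ define
\[
\varphi(\xi)=3\xi+\frac{2\kappa^2}{\xi}-\frac{44\kappa}{9}.
\]
This function is convex, and it is positive because $(44/9)^2<24$. Using
$a_p\ge1$, $\sum a_p\nu_p=sm$ and $\sum a_p^2\le m^2$, we find
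\begin{align*}
M\varphi(t)\le\sum a_p\nu_p\varphi(t_p)
&=3\sum\nu_p^2+2\kappa^2\sum a_p^2-\frac{44}{9}s^2\\
&\le3\sum\nu_p^2-2s^2-\frac89s^2\ \le\ 6M-\frac89s^2.
\end{align*}
So $8s^2/9\le M(6-\varphi(t))$. Combining this with \eqref{cIneq} yields
\begin{equation}\label{key}
\frac m\delta\le\frac{9}{8\kappa}\,(t-1)\big(6-\varphi(t)\big).
\end{equation}

If $\varphi(t)\ge\beta t-\gamma\kappa$ with $\beta>0$, then maximizing a
quadratic in $t$ bounds the right side of \eqref{key} by
$9(6-\beta+\gamma\kappa)^2/(32\beta\kappa)$. The tangent lines to $\varphi$ at
$2\kappa$ and at $6\kappa/5$ give
$(\beta,\gamma)=(\frac52,\frac{26}{9})$ and $(\frac{29}{18},\frac{14}{9})$. Hence
\[
\frac m\delta\le\frac{(63+52\kappa)^2}{2880\,\kappa}
\qquad\text{and}\qquad
\frac m\delta\le\frac{(79+28\kappa)^2}{1856\,\kappa}.
\]
Both bounds are convex in $\kappa$. The first equals $\frac{13225}{2880}$ at
$\kappa=1$ and $\frac{27889}{5760}$ at $\kappa=2$. The second equals
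$\frac{18225}{3712}$ at $\kappa=2$ and $\frac{36481}{7424}$ at $\kappa=4$. All
four numbers are less than $5$.
\end{proof}

\begin{cor}\label{converse}
For $n\ge20$, the following are equivalent:
\begin{enumerate}
\item $Y$ lies on a $2\times n$ scroll.
\item $\mu(p)\ge n$ for some $p\in L_2(\A)$.
\item $R^1(\A)$ has a component of dimension at least $n-1$.
\end{enumerate}
The matrix of any such scroll involves only the variables $y_H$ of the lines
through one point.
\end{cor}
\begin{proof}
By Lemma~\ref{scrollPencil} and Theorem~\ref{upper}, a scroll as in (1) comes
from a conical pencil $P$. The lines of $\A_P$ pass through its vertex $p$. So
Proposition~\ref{relations} gives $n\le|\A_P|-1\le\mu(p)$, as well as the last
assertion. Conversely, the pencil of lines through $p$ has width $\mu(p)$.
Finally, (2) and (3) are equivalent because non-local components have
dimension at most two.
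\end{proof}

\section{Nets and triple points}\label{sec:five}
When the base points have low multiplicity, the same method gives exact
results. We begin with the meaning of $K(P)$ for a $3$-net.

\begin{lem}\label{lifts}
Suppose $\A$ is a $(3,m)$-net with pencil $P$, scaled so that $Q_1+Q_2+Q_3=0$.
Then $c\in K(P)$ if and only if, at each base point, the three numbers $c_H$
satisfy the linear dependency among the three forms $\alpha_H$ vanishing there.
\end{lem}
\begin{proof}
At a base point $p$ we have $R_H(p)=0$ unless $p\in H$. Differentiating
$\sum Q_i=0$ at $p$ gives $\sum_{H\ni p}R_H(p)\alpha_H=0$, and this dependency is
nontrivial since $a_p=1$. So the condition at $p$ says that $\sum c_HR_H$
vanishes at $p$. A form of degree $m-1$ vanishing at all base points vanishes
on all $3m$ lines, and is zero.
\end{proof}

We say that a $3$-net \emph{lifts to $\PP^3$} if, with $x_3$ a new variable,
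there are forms $\alpha_H+c_Hx_3$ which span a four dimensional space and satisfy
the dependencies at the base points. By Lemma~\ref{lifts}, this happens exactly
when $n(P)\ge4$.

\begin{exm}\label{monomial}
For $e\ge2$, Pereira and Yuzvinsky \cite{PY} observe that
\[
(x_0^e-x_1^e)(x_2^e-x_3^e),\quad(x_0^e-x_2^e)(x_1^e-x_3^e),\quad
(x_0^e-x_3^e)(x_1^e-x_2^e)
\]
are the blocks of a net of planes in $\PP^3$ with no common point. A general
plane section is a $(3,2e)$-net with $n(P)\ge4$. For $e=2$ it is a section of
the $D_4$ arrangement, and has only double and triple points.
\end{exm}

\begin{thm}\label{triple}
Suppose no base point of $P$ lies on more than three lines of $\A_P$. Then
$n(P)\le4$. If $n(P)=4$, then the support of $K(P)$ is a $3$-net which lifts to
$\PP^3$, and $P$ is its pencil.
\end{thm}
\begin{proof}
Assume $K(P)\neq0$, with support $\cT$. Let $K'$ be extremal with support $\cS$,
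and put $q=|\cT\setminus\cS|$. Let $u_H$ be the unit vectors which
Lemma~\ref{balanced} attaches to the $c_H$, $H\in\cS$. By Lemma~\ref{local}(1),
$\cS$ has at least two colors, so $N>0$.

\emph{The bound.} By Lemma~\ref{local}, there are two kinds of mixed points. At
the first kind $(\nu_p,a_p)=(3,1)$. The three lines have different colors, and
the six mixed overlaps add up to at least $9/2-3=3/2$. At the second kind
$\nu_p-a_p=1$, and all overlaps equal one. If $N'$ is the number of mixed pairs
meeting at points of the second kind, then \eqref{mixed} gives
\begin{equation}\label{tripleIneq}
\frac Nr\ge\frac N4+\frac{3N'}{4}.
\end{equation}

Suppose $L\in\cT\setminus\cS$ and $H\in\cS$ have different colors, and let
$p=L\cap H$. Then $1\le a_p<\nu_p\le2$, so $a_p=1$ and exactly one more line
$H'\in\cS$ passes through $p$. By Lemma~\ref{local}(3), applied to $K(P)$, the
pair $(H,H')$ is mixed. It is counted in $N'$, and it determines $L$. So if $s_1$
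is the size of the largest color of $\cS$, then $N'\ge q(s-s_1)$. Also
$N\le2s(s-s_1)$, since a mixed pair has a member outside the largest color.
Now \eqref{tripleIneq} gives
\[
\delta=\frac sr\ge\frac s4+\frac{3q}{8}=\frac{|\cT|}{4}+\frac q8,
\]
and $n(P)\le4$ follows from \eqref{extremal}.

\emph{The case of equality.} If $n(P)=4$, then $q=0$, $r=4$, $K'=K(P)$ and $N'=0$,
and equality holds in all the estimates leading to \eqref{tripleIneq}. By
Lemma~\ref{balanced}(2), the $u_H$ of each color span $\C^4$. Also, the Gram matrix
of the three vectors at a mixed point has eigenvalues $\frac32,\frac32,0$. As its
diagonal entries are one, after a change of phases its other entries are
$-\frac12$, and the three vectors sum to zero. Therefore:
\begin{enumerate}
\item[(a)] Lines of different colors have overlap $1/4$.
\item[(b)] If $H$ and $L$ have different colors, a line of a third color passes
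through $H\cap L$. Up to phase, its vector is the reflection of $u_H$ in
$u_L^\perp$.
\end{enumerate}

Suppose there are at least four colors. By (a), the matrices
$u_Hu_H^*-\frac14\mathrm{Id}$ of different colors are orthogonal in the $15$
dimensional real space of traceless Hermitian matrices. So for some color, say
color $0$, they span a space of dimension at most three. Choose independent
vectors $f_1,\ldots,f_4$ among the $u_H$ of this color. The four matrices
$f_lf_l^*$ are independent, so their span contains $\mathrm{Id}$. This forces
the $f_l$ to be orthonormal, and we use them as a basis. By (a), all coordinates
of a vector of another color have modulus $1/2$. Let $\sigma_l$ change the sign
of the $l$th coordinate.

Take a vector $u$ of color $1$. By (b), the four vectors $\sigma_lu$ belong to the
configuration up to phase, and their colors are neither $0$ nor $1$. They are
pairwise orthogonal, so by (a) they have the same color, say $2$. Let $v$ be any
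vector of a fourth color $3$. Put $z_l=4v_l\overline{u_l}$ and $\zeta=\sum z_l$.
Then $|z_l|=1$, and (a) gives $|\zeta|=|\zeta-2z_l|=2$. Hence each $z_l$ makes an
angle $\pm\pi/3$ with $\zeta$, and $(z_1/z_3)^3=1$. By (b), $\sigma_2\sigma_1v$
also belongs to the configuration up to phase. It is orthogonal to $v$, so it
has color $3$. But replacing $v$ by $\sigma_2\sigma_1v$ changes the sign of
$z_1/z_3$, a contradiction.

So there are exactly three colors, and $\cT$ is a $3$-net. Its lines are not
concurrent, since $s\ge4$. Let $Q_1+Q_2+Q_3=0$ be equations of the three colors,
and let $Q_1'+Q_2'+Q_3'=0$ be equations of the blocks, spanning the pencil $P'$ of
the net. Take a general $c\in K(P)$. Each mixed point has $a_p=1$, so the
computation in Lemma~\ref{lifts} shows that $c$ satisfies the dependency there.
Hence $c\in K(P')$. Let $\theta_i$ be the sum of the $c_H/\alpha_H$ of color $i$.
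Then $\sum Q_i\theta_i=0=\sum Q_i'\theta_i$, and so
\[
\frac{Q_1}{Q_2}=-\frac{\theta_2-\theta_3}{\theta_1-\theta_3}=\frac{Q_1'}{Q_2'}.
\]
Thus $P=P'$, and the net lifts by Lemma~\ref{lifts}.
\end{proof}

\begin{cor}
If $\A$ has only double and triple points, then $Y$ lies on no $2\times5$ scroll.
It lies on a $2\times4$ scroll if and only if $\A$ contains a $3$-net which lifts
to $\PP^3$.
\end{cor}

Example~\ref{monomial} shows that $2\times4$ scrolls occur, and
Example~\ref{maclane} shows that a $2\times3$ scroll does not force a net. We
can now replace \eqref{oldBound} by the exact value.

\begin{thm}\label{nets}
Let $\A$ be a $(k,m)$-net. Then
\[
h^0(B)=\begin{cases}
3&\text{if $k=3$ and the net does not lift to $\PP^3$,}\\
4&\text{if $k=3$ and the net lifts to $\PP^3$,}\\
6&\text{if $k=4$.}
\end{cases}
\]
\end{thm}
\begin{proof}
For $k=3$, combine Theorem~\ref{lower}, Lemma~\ref{lifts} and
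Theorem~\ref{triple}. Let $k=4$ and $n=n(P)\ge6$. For each $i$, the tuples in
\eqref{derivs} with $v_i=0$ give a three dimensional subspace of $K(P)$ on which
the coordinates of color $i$ vanish. So these coordinates span a space of
dimension at most $n-3$, on $K(P)$ and hence on an extremal subspace $K'$.

Apply Lemma~\ref{balanced} to the $c_H$ on $K'$. Lines through a base point have
different colors, so
\[
s\delta\ge\sum_{i=1}^4\frac{s_i^2}{n-3}+\sum_{p\in Z}\frac{\nu_p}{\nu_p-1}.
\]
We have $\sum\nu_p=sm$ and $\sum\nu_p(\nu_p-1)=N\le3s^2/4$. By Cauchy-Schwarz, the
last sum in the display is at least $4m^2/3$. With \eqref{extremal}, this gives
\[
\frac{4m}{n}\ge\delta\ge\frac{s}{4(n-3)}+\frac{4m^2}{3s}\ge\frac{2m}{\sqrt{3(n-3)}}.
\]
Hence $n^2\le12(n-3)$, which says $(n-6)^2\le0$.
\end{proof}

\vskip .1in
\noindent{\bf Concluding Remarks and Questions}
\begin{enumerate}
\item A general plane section of an arrangement in $\PP^\ell$ has the same flats
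of rank two, the same $R^1$, and the same quadrics in its Orlik-Terao ideal
\cite{Sch}. So the results on scrolls apply in every dimension.

\item Can $19$ be replaced by $6$ as the bound in Theorem~\ref{upper}? The Hesse
net shows that no smaller number works, and that Corollary~\ref{converse} fails
for $n=6$. We have not settled the range $7\le n\le19$.

\item If $\A$ is a $(3,m)$-multinet then $d\le3m$, so Theorems~\ref{lower}
and~\ref{upper} give $3\le h^0(B)\le14$. Is $h^0(B)\le4$, as it is for nets?

\item Is there a constant $i_0$ such that, for every $\A$ and all $i\ge i_0$, the
space $\Tor_i^R(C(\A),\C)_{i+1}$ is spanned by the syzygies coming from the
multiple points? Corollary~\ref{converse} is evidence for this, but it concerns
only determinantal syzygies.
\end{enumerate}

\end{document}
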